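# A short proof of the Gui–Moradifam symmetry theorem for the mean field equation on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\frac13\le\alpha\le1$, and let $u$ solve $\frac\alpha2\Delta u+e^u-1=0$ on $\mathbb S^2$. Gui and Moradifam proved that if the normal derivative of $u$ vanishes somewhere on every great circle, then $u$ is axially symmetric, and $u\equiv0$ when $\alpha=\frac13$. They find a first plane of symmetry by the hairy ball theorem and a second by deforming nodal lines. We obtain both planes at once by slightly tilting a great circle through a maximum point of $u$. This gives a short proof of the whole theorem.

## 1. Introduction

Consider the equation
$$\frac\alpha2\Delta u+e^u-1=0\qquad\text{on the unit sphere }\mathbb S^2\subset\mathbb R^3. \tag{1}$$
Its solutions are smooth by elliptic regularity. For $y\in\mathbb S^2$, let $C_y=\{x\in\mathbb S^2:x\cdot y=0\}$, and let
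$$g_y:C_y\to\mathbb R,\qquad g_y(x)=\nabla u(x)\cdot y,$$
be the normal derivative of $u$ along this great circle.

**Theorem** (Gui–Moradifam [5]). *Let $\frac13\le\alpha\le1$, and let $u$ be a solution of (1) such that*
$$g_y\text{ has a zero for every }y\in\mathbb S^2. \tag{H}$$
*Then $u$ is axially symmetric. If $\alpha=\frac13$, then $u\equiv0$.*

### Previous results

Gui and Moradifam [4] proved the sphere covering inequality and deduced that (1) has only the zero solution for $\frac12\le\alpha<1$. Sun [8] reduced Bartnik's rigidity question for the Hawking mass of stable CMC spheres to uniqueness at $\alpha=\frac13$.

Shi, Sun, Tian and Wei [7] proved that even solutions are axially symmetric for $\frac14\le\alpha<1$, and that axially symmetric solutions vanish for $\alpha=\frac13$. For $\frac13\le\alpha<\frac12$, Gui, Hang, Moradifam and Wang [3] weakened evenness to the condition that every great circle bisects the measure $e^u\,dS$.

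Hypothesis (H) is weaker still, and the proof in [5] is the only proof of the theorem that I know of. It has three stages.

1. Assuming there is no plane of symmetry, it builds a unit vector field from the zeros of the functions $g_y$. Continuity of the field is proved by an open–closed argument for nodal domains and a case analysis. The hairy ball theorem then gives a contradiction.
2. It finds a second plane by following nodal lines through a family of reflections.
3. It finds a third plane and invokes Lemma 8 and Proposition 1 of [7].

### What is new

The contribution of this paper is a simpler proof. Its new idea is Step 1 below, a local calculus argument that replaces the first two stages (Sections 2.1, 2.2 and 3 of [5]).

It was observed in [3] that a great circle through a critical point, in a principal direction of the Hessian, is either a circle of symmetry or carries just one zero of $g_y$. The second alternative is compatible with (H). We show that at a *maximum* point this single zero disappears when the circle is tilted, so (H) excludes it after all.

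All the symmetries then follow from one lemma, which counts the zeros of $g_y$ with multiplicity. This lemma also replaces the eigenvalue estimate used in [7, Lemma 8], and $\alpha=1$ needs no separate treatment. The proof uses (H) only for one point $y$ and two short arcs of points $y$ (see the final remark). We do not remove (H) altogether.

### Quoted results

We use two general tools, both also used in [5]. No result of [3], [5] or [7] is assumed.

**(A) Local structure of nodal sets** [1, 2, 6]. Let $\varphi\not\equiv0$ solve $\Delta\varphi+c\varphi=0$ on $\mathbb S^2$, with $c$ smooth. At each of its zeros, $\varphi$ vanishes to a finite order $m$, its leading Taylor term is a harmonic polynomial of degree $m$, and its zero set consists locally of $2m$ arcs leaving the point at equal angles. In particular, the zero set is a finite graph. The components of its complement are called nodal domains.

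**(B) Sphere covering inequality** [4, Theorems 1.1 and 3.1]. Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain. Let $w_1,w_2\in C^2(\overline\Omega)$ both solve $\Delta w+e^w=f$, where $f\ge0$. If $w_2>w_1$ in $\Omega$ and $w_2=w_1$ on $\partial\Omega$, then
$$\int_\Omega(e^{w_1}+e^{w_2})\ge8\pi,$$
and the inequality is strict unless $f\equiv0$.

## 2. Three zeros force a symmetry

Put $\lambda=2/\alpha\in[2,6]$. Equation (1) and its integral read
$$\Delta u=\lambda(1-e^u),\qquad\int_{\mathbb S^2}e^u\,dS=4\pi .$$
Let $R_y$ be the reflection across the plane of $C_y$. We call $C_y$ a *mirror* if $u\circ R_y=u$.

The following lemma does not use (H). It is the nodal domain count of [4], in a form that combines [3, Lemma 2.1] with the three-point lemma of [5].

**Lemma.** *If $C_y$ is not a mirror, then $g_y$ has at most two zeros, counted with multiplicity.*

**Proof.** Let $\tilde u=u\circ R_y$ and $\varphi=u-\tilde u\not\equiv0$. Then $\Delta\varphi+c\varphi=0$ with $c=\lambda\int_0^1e^{ru+(1-r)\tilde u}\,dr$, so (A) applies. Let $D$ be the open hemisphere $\{x\cdot y>0\}$, and let $Z$ be the zero set of $\varphi$ in $\overline D$. It contains $C_y$.

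*There are at most two simply connected nodal domains in $D$.* Project stereographically from $-y$. The round metric becomes $\rho|dz|^2$, with $\rho=4(1+|z|^2)^{-2}$. Both $u+\log(\lambda\rho)$ and $\tilde u+\log(\lambda\rho)$ solve the planar equation $\Delta w+e^w=(\lambda-2)\rho$. By (B), every simply connected nodal domain $\Omega\subset D$ satisfies
$$\int_{\Omega\cup R_y\Omega}e^u\,dS\ge\frac{8\pi}\lambda,$$
with strict inequality if $\lambda>2$. So this integral exceeds $4\pi/3$ for all $\lambda\in[2,6]$. Since the total mass is $4\pi$, there cannot be three such domains.

*Three zeros would produce three such domains.* Near $p\in C_y$, use the longitude $s$ and latitude $t$ relative to the equator $C_y$, with $p=(0,0)$ and $t>0$ in $D$. Since $\varphi$ is odd in $t$, (A) gives
$$\varphi=a\operatorname{Im}(s+it)^m+\text{higher order terms},\qquad a\ne0. \tag{2}$$
Hence $2g_y=\partial_t\varphi(s,0)=am\,s^{m-1}+O(s^m)$, so $g_y$ vanishes at $p$ to order $k=m-1$. Of the $2m$ nodal arcs at $p$, two lie along $C_y$ and exactly $k$ enter $D$.

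Suppose the zeros of $g_y$ have total multiplicity $N\ge3$. Let $\Gamma$ be the component of $Z$ containing $C_y$, viewed as a graph with $V$ vertices and $E$ edges. Every vertex has degree at least $2$, and a zero of multiplicity $k$ is a vertex of degree $k+2$. Thus $2E\ge2V+N$. By Euler's formula, the number of faces of $\Gamma$ in $D$ is
$$E-V+1\ge1+N/2>2 .$$
These faces are simply connected, because $\Gamma$ is connected.

Each such face $F$ contains a simply connected nodal domain. Indeed, if $F$ misses $Z$, it is one itself. Otherwise $F$ contains a whole component of $Z$. That component contains a cycle, so one of its faces $F'$ lies in $F$. The face $F'$ is simply connected and contains fewer components of $Z$ than $F$ does, so we conclude by induction. This gives three simply connected nodal domains in $D$, a contradiction. ∎

We also record the observation from [3] mentioned above. If $p\in C_y$ is a critical point of $u$ and $\tau$ is a unit tangent to $C_y$ at $p$, then $g_y(p)=0$ and $\partial_\tau g_y(p)=\nabla^2u(p)(\tau,y)$. Since $\tau\perp y$, we obtain:

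> **(∗)** If $p$ is a critical point of $u$ and $y\perp p$ is a unit eigenvector of $\nabla^2u(p)$, then $p$ is a zero of $g_y$ of multiplicity at least two.

## 3. Proof of the theorem

### Step 1. Two mirrors through a maximum point

Choose coordinates so that $u$ attains its maximum at $e_3$, and $e_1,e_2$ are eigenvectors of $\nabla^2u(e_3)$. We show that $C_{e_2}$ is a mirror. The same argument applies to $C_{e_1}$.

Suppose it is not. By (∗) and the Lemma, $e_3$ is the only zero of $g_{e_2}$, and its multiplicity is exactly two. So (2) holds at $e_3$ with $m=3$. Put
$$p_t=(0,\sin t,\cos t),\qquad h(t)=u(p_t).$$
Setting $s=0$ in (2) gives $h(t)-h(-t)=-at^3+O(t^4)$, so $h'''(0)\ne0$. Since $h$ has a maximum at $0$, this forces
$$h''(0)<0 .$$

Now tilt the circle about the $e_1$-axis. Let $y_t=dp_t/dt=(0,\cos t,-\sin t)$. The circle $C_{y_t}$ passes through $p_t$ and $e_1$, and the normal derivative of $u$ along it is
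$$G(\theta,t)=\nabla u(\cos\theta\,p_t+\sin\theta\,e_1)\cdot y_t,\qquad\theta\in\mathbb R/2\pi\mathbb Z .$$
The function $G(\cdot,0)$ vanishes only at $\theta=0$. Hence there is a sign $\sigma\in\{\pm1\}$ with $\sigma G(\theta,0)>0$ for all $\theta\ne0$. Also $G(0,t)=h'(t)$, so $\partial_tG(0,0)=h''(0)<0$. Choose $\delta\in(0,\pi)$ such that $\partial_tG<0$ for $|\theta|,|t|\le\delta$.

Take $t$ sufficiently small, with $\sigma t<0$.

- For $|\theta|\le\delta$, monotonicity in $t$ gives $\sigma G(\theta,t)>\sigma G(\theta,0)\ge0$.
- For $\delta\le|\theta|\le\pi$, continuity and compactness give $\sigma G(\theta,t)>0$.

Thus $g_{y_t}$ has no zero, contradicting (H).

### Step 2. A third mirror

We argue as in [3, 5]. By Step 1, $g_{e_3}$ is even in $x_1$ and in $x_2$. By (H), it has a zero $q$. If $q\notin\{\pm e_1,\pm e_2\}$, the points $(\pm q_1,\pm q_2,0)$ are four distinct zeros. Otherwise $q$ and $-q$ are zeros about which $g_{e_3}$ is even, so both are multiple. In either case, the Lemma shows that $C_{e_3}$ is a mirror.

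So $u$ is even in each coordinate. This is all we retain from Steps 1 and 2, so we are now free to relabel the axes.

### Step 3. Axial symmetry

We first derive an identity from [7]. Let $X_i=e_i\times x$ be the rotation fields, and put $\psi_i=X_iu$ and $L=\Delta+\lambda e^u$. The $X_i$ commute with $\Delta$. Differentiating the equation once and twice therefore gives
$$L\psi_i=0,\qquad L(X_1\psi_2)=-\lambda e^u\psi_1\psi_2 .$$
Multiply the second identity by $\psi_3$ and integrate. Since $L$ is symmetric and $L\psi_3=0$,
$$\int_{\mathbb S^2}e^u\,\psi_1\psi_2\psi_3\,dS=0 .$$

Each $\psi_i$ is even in $x_i$ and odd in the other two coordinates. The integrand is thus even in every coordinate, so its integral over the open octant $\{x_1,x_2,x_3>0\}$ is also zero. Hence some $\psi_i$ vanishes at a point $q$ of that octant. After relabelling, $\psi_3(q)=0$.

Let $y=(e_3\times q)/|e_3\times q|$. Then $q\in C_y$ and $g_y(q)=0$. The poles $\pm e_3$ also lie on $C_y$, and they are critical points because $u$ is even in $x_1$ and $x_2$. So $g_y$ has three zeros, and $C_y$ is a mirror by the Lemma.

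Since $C_{e_1}$ and $C_y$ are mirrors through $e_3$, both $e_1$ and $y$ are eigenvectors of $\nabla^2u(e_3)$. They are neither parallel nor orthogonal, because $q_1q_2\ne0$. Therefore $\nabla^2u(e_3)$ is a multiple of the identity.

Now let $y'$ be any unit vector orthogonal to $e_3$. By (∗), $g_{y'}$ has a multiple zero at $e_3$, and it has another zero at $-e_3$. By the Lemma, $C_{y'}$ is a mirror. Thus every great circle through $e_3$ is a mirror, and $u$ is axially symmetric.

### Step 4. The case $\alpha=\frac13$

This is a one-variable form of the argument for [7, Proposition 1]. Write $u=U(x_3)$ and $W(t)=(1-t^2)U'(t)$. Since $W(x_3)=\nabla u(x)\cdot e_3$, we have $W(\pm1)=0$. The equation becomes
$$W'=6(1-e^U).$$
So $W'$ is bounded, and $(1-t^2)W''=-6e^UW=(W'-6)W$. Consequently
$$\frac{d}{dt}\Big[t(1-t^2)W'-(1-3t^2)W-\tfrac12tW^2\Big]=-\tfrac12W^2 .$$
The bracket vanishes at $t=\pm1$, so $\int_{-1}^1W^2\,dt=0$. Hence $W\equiv0$, and the equation gives $u\equiv0$. ∎

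**Remark.** Let $p$ be a maximum point of $u$, and let $v_1,v_2$ be an orthonormal eigenbasis of $\nabla^2u(p)$. The proof uses a zero of $g_y$ only for $y=p$ and for $y=\cos t\,v_i-\sin t\,p$, where $i=1,2$ and $t$ ranges over an arbitrarily small interval around $0$. The theorem therefore holds with (H) assumed only for these $y$.
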